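\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mQ}{{\mathcal Q}}
\newcommand{\wE}{\widehat{\mathcal E}}
\newcommand{\coe}{\mO_{\mE}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The Kasparov class of the {\it C*}-algebra of a vector bundle\\
       via an Eilenberg swindle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vasselli proved that the grade-one bimodule of the Pimsner algebra of a vector
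bundle has the same class, in the representable $KK$-group of the zero-grade
algebra, as the vector bundle itself. We give a short proof of this theorem
from the definition of the $KK$-group. The homotopy of endomorphisms in the
original proof is replaced by a linear interpolation between two operators and
a cancellation.

\bigskip
\noindent{\bf AMS Subj. Class.:} 46L05, 46L80, 19K35.

\noindent{\bf Keywords:} Pimsner algebra; Vector bundle; Representable
$KK$-theory; Eilenberg swindle.
\end{abstract}

\section{Introduction.}

The module $\wE$ of sections of a rank $d$ vector bundle $\mE\to X$ generates
a Pimsner algebra $\coe$ (\cite{Pim,DPZ}), which is a bundle of Cuntz algebras
$\mO_d$ with a circle action. For compact metrisable $X$ and $d\geq2$, Dadarlat
classified these algebras over $X$ without regard to the action
(\cite{Dad12}). To study them together with the action, Vasselli introduced
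the class $\delta_1(\coe)$ of the spectral subspace $\coe^1$, viewed as a
bimodule over the fixed-point algebra $\coe^0$ (\cite{Vas04}, see also
\cite{Vas07}). He computed it in \cite[Thm.5.6]{Vas04}:
\[
\delta_1(\coe)=i[\mE]\ \in\ KK(X;\coe^0,\coe^0)\ ,
\]
where $i[\mE]$ is the class of $\wE\otimes_X\coe^0$.

The proof in \cite{Vas04}, which is the only one we know in the literature,
extends a method of Cuntz (\cite{Cun}). The flip on $\mE\otimes\mE$ is joined
to the identity by a path of unitaries, and the universal property of $\coe$
turns this path into a homotopy from the canonical endomorphism to the
identity. The homotopy is then used to deform the left action on $\coe^1$. The
passage from unitaries to endomorphisms, and its continuity, rest on a
description of the multiplier algebra of $\coe$ and on sets of generators for
$\wE$ (\cite[Prop.4.4, Lemma 4.5, Rem.4.11, Lemma 4.11]{Vas04}).

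Our proof needs none of this apparatus, and never deforms a bimodule.
Inserting a section of $\mE$ after the first $n$ factors of a tensor power
gives a unitary $V_n:\wE\otimes_X\coe^0\to\coe^1$. The sums
$V=V_0\oplus V_1\oplus\cdots$ and $W=V_1\oplus V_2\oplus\cdots$ are Kasparov
cycles. Their classes differ by $[V_0]=i[\mE]-\delta_1(\coe)$. They are also
equal, because $WV^*$ is self-adjoint. This is the whole argument.

The use of the self-adjointness of the flip comes from \cite{Cun,Vas04}, and
the map $V_0$ is that of \cite[Rem.4.14]{Vas04}. The Eilenberg swindle is
classical. Unitaries which intertwine modulo compact operators are a standard
source of $KK$-cycles (see for example \cite{DE}). Quotients of consecutive
approximate intertwiners, such as $V_{n+1}V_n^*$, are familiar from the
comparison of approximate and asymptotic unitary equivalence (see
\cite[Thm.2.2]{DW}). What we contribute is the combination of these
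ingredients. No result of the papers just mentioned is invoked in the proof.

\bigskip

Section \ref{prel} fixes the definitions. In Section \ref{ins} we construct the
unitaries $V_n$ (Lemma \ref{lem_ins}), and in Section \ref{class} we prove the
theorem (Thm.\ref{main}). Section \ref{final} comments on the hypotheses.

\section{Preliminaries.}
\label{prel}

As in \cite[Thm.5.6]{Vas04}, $X$ is a locally compact, $\sigma$-compact
metrisable space, and $\mE\to X$ is a Hermitian complex vector bundle of rank
$d\geq1$. We write $\wE:=C_0(X,\mE)$, denote by $\mE^r$ the $r$-th tensor
power, and by $1_r$ its identity map. We will use the following consequence of
partitions of unity.
\begin{itemize}
\item[(D)] A $C_0(X)$-submodule of the $C_0$-sections of a Hermitian vector
bundle is dense, provided that its values fill every fibre.
\end{itemize}

\subsection{The two bimodules.}

Put $\mK(\mE^r,\mE^s):=C_0(X,\mathrm{Hom}(\mE^r,\mE^s))$, and identify each $t$
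in this space with $t\otimes1\in\mK(\mE^{r+1},\mE^{s+1})$. Composition and
adjoint make
\[
\bigoplus_{k\in\bZ}\ \bigcup_r\ \mK(\mE^r,\mE^{r+k})
\]
a $*$-algebra, on whose $k$-th summand $z\in\bT$ acts by $z^k$. By definition,
$\coe$ is its completion in the unique {\it C*}-norm for which this action is
isometric (\cite[\S3]{DPZ}, \cite[\S2.2]{Vas04}). For $\mE=X\times\bC^d$ the
construction gives $C_0(X)\otimes\mO_d$ with its usual circle action, where
$\mO_1:=C(S^1)$. Applying this over trivializing open sets exhibits $\coe$ as a
locally trivial bundle with fibre $\mO_d$.

Averaging over $\bT$ shows that the spectral subspace $\coe^k$ is the closure
of the $k$-th summand. Only two of these subspaces are needed:
\[
\begin{array}{ll}
\mA:=\coe^0=\overline{\bigcup_r\mA_r}\ , & \mA_r:=\mK(\mE^r,\mE^r)\ ,\\[4pt]
\mM:=\coe^1=\overline{\bigcup_r\mM_r}\ , & \mM_r:=\mK(\mE^r,\mE^{r+1})\ .
\end{array}
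\]
Both unions are increasing. The norm on $\mA_r$ and $\mM_r$ is the
$\sup$-norm, and $\mA_0=C_0(X)$ is central. The space $\mM$ is a Hilbert
$\mA$-bimodule: for $a\in\mA_r$ and $t,t'\in\mM_r$,
\[
a\cdot t=(a\otimes1)\circ t\ ,\qquad t\cdot a=t\circ a\ ,\qquad
\langle t,t'\rangle=t^*t'\ .
\]
The left action is by compact operators. Indeed, the rank one operator defined
by $t,t'\in\mM_r$ is left multiplication by $tt'^*$, and by (D) these products
span a dense subspace of $\mA_{r+1}$.

The second bimodule is $\mN:=\wE\otimes_X\mA$, the separated completion of the
algebraic tensor product with the operations
\[
a(\psi\otimes b)a':=\psi\otimes aba'\ ,\qquad
\langle\psi\otimes b,\psi'\otimes b'\rangle:=\langle\psi,\psi'\rangle\,b^*b'\ .
\]
Here too the left action is by compact operators (see Lemma \ref{lem_ins}).
Both $\mM$ and $\mN$ are separable, and on each of them the left and right
actions of $C_0(X)$ agree.

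\subsection{$KK(X;-,-)$-classes.}

Let $\mP,\mQ$ be countably generated Hilbert $\mA$-bimodules on which the two
actions of $C_0(X)$ agree. Recall that $KK(X;\mA,\mA)$ is the abelian group of
homotopy classes of Kasparov modules built on $\bZ_2$-graded bimodules of this
kind (\cite[2.19]{Kas}; see also \cite[\S17]{Bla}). If $\mA$ acts on $\mP$ by
compact operators, then $(\mP,0)$, with $\mP$ in even degree, has a class
$[\mP]$. The invariants to be compared are, by definition,
\[
\delta_1(\coe):=[\mM]\ ,\qquad i[\mE]:=[\mN]\ .
\]

Call a unitary $T:\mP\to\mQ$ of right Hilbert $\mA$-modules an {\em essential
intertwiner} if $aT-Ta$ is compact for all $a\in\mA$. In that case
\[
\left(\mP\oplus\mQ\ ,\ F_T:=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}\right)\ ,
\]
with $\mP$ even and $\mQ$ odd, is a Kasparov module. We denote its class by
$[T]$. The following properties come directly from the definition of the
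group.
\begin{itemize}
\item[(K1)] $[T\oplus T']=[T]+[T']$.
\item[(K2)] $[T]$ is constant along norm continuous paths of essential
intertwiners.
\item[(K3)] If $\mA$ acts by compact operators on $\mP$ and $\mQ$, then
$[T]=[\mP]-[\mQ]$.
\end{itemize}
For (K3), observe that $sF_T$, $s\in[0,1]$, is then an operator homotopy, and
that reversing the grading of $(\mQ,0)$ changes the sign of its class.

\section{Insertion operators.}
\label{ins}

\begin{lem}
\label{lem_ins}
There are unitaries $V_n:\mN\to\mM$ of right Hilbert $\mA$-modules, $n\geq0$,
such that
\begin{enumerate}
\item[(i)] $aV_n=V_na$ for every $a\in\mA_n$;
\item[(ii)] $V_{n+1}=\theta_nV_n$, where $\theta_n$ is a self-adjoint unitary
on $\mM$.
\end{enumerate}
In particular, $\mA$ acts on $\mN$ by compact operators.
\end{lem}

\begin{proof}
For $\psi\in\wE$ let $\psi_n:=1_n\otimes\psi\in\mM_n$. As an element of
$\mM_r$, $r\geq n$, this is the bundle map
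\[
v_1\otimes\cdots\otimes v_r\ \mapsto\
v_1\otimes\cdots\otimes v_n\otimes\psi(x)\otimes v_{n+1}\otimes\cdots\otimes v_r
\ ,\qquad v_j\in\mE_x\ .
\]
Since $\psi_n^*\psi'_n=\langle\psi,\psi'\rangle$, the formula
\[
V_n(\psi\otimes b):=\psi_n b
\]
defines a right module map which preserves scalar products. For $r\geq n$, the
maps $\psi_n(x)b(x)$ with $b\in\mA_r$ span $\mathrm{Hom}(\mE_x^r,\mE_x^{r+1})$.
By (D) the range of $V_n$, which is closed, contains $\mM_r$. Hence $V_n$ is
unitary.

If $a\in\mA_n$, then $a\psi_n$ and $\psi_na$ both equal $a\otimes\psi$. This
proves (i). It also shows that $a$ acts on $\mN$ as $V_n^*aV_n$, which is
compact, and the last assertion follows by density.

For $t\in\mM_r$, $r\geq n+1$, let $\theta_nt$ be $t$ followed by the exchange
of the factors $n+1$ and $n+2$ of $\mE^{r+1}$. This operation commutes with
$t\mapsto t\otimes1$, preserves scalar products, and has square $1$. It
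therefore defines a self-adjoint unitary $\theta_n$ on $\mM$. Since
$\theta_n\psi_n=\psi_{n+1}$, we obtain (ii).
\end{proof}

\section{The class of the grade-one bimodule.}
\label{class}

For a graded $\mO_d$-bundle $\mF$, the symbol $\delta_0(\mF)$ stands for the
isomorphism class of the stabilized bundle $\mF^0\otimes\mK$, the class of the
trivial bundle being written $0$. The symbol $[d]$ stands for the class of the
direct sum of $d$ copies of the bimodule $\mF^0$.

\begin{thm}[{\cite[Thm.5.6]{Vas04}}]
\label{main}
For every rank $d$ vector bundle $\mE\to X$,
\[
\delta_1(\coe)=i[\mE]\ \in\ KK(X;\coe^0,\coe^0)\ .
\]
The trivial bundle $\mF=C_0(X)\otimes\mO_d$ has $\delta_0(\mF)=0$ and
$\delta_1(\mF)=[d]$.
\end{thm}

\begin{proof}
Let $\mA$ act diagonally on $\bigoplus_{n\geq0}\mN$ and
$\bigoplus_{n\geq0}\mM$, and consider the two unitaries between these modules
\[
V:=V_0\oplus V_1\oplus V_2\oplus\cdots\ ,\qquad
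W:=V_1\oplus V_2\oplus V_3\oplus\cdots\ .
\]
For $a\in\mA_r$, the diagonal operators $aV-Va$ and $aW-Wa$ have compact
entries, and by Lemma \ref{lem_ins}(i) at most $r$ of these are nonzero. By
density, $V$ and $W$ are essential intertwiners. After splitting off the first
summand we have $V=V_0\oplus W$, so (K1) and (K3) give
\begin{equation}
\label{eq_shift}
[V]=[\mN]-[\mM]+[W]\ .
\end{equation}

By Lemma \ref{lem_ins}(ii), $W=\Theta V$ for the self-adjoint unitary
$\Theta:=\bigoplus_n\theta_n$. For $z\in\bT$, put
\[
T_z:=\frac{1+z}{2}\,V+\frac{1-z}{2}\,W
    =\left(\frac{1+\Theta}{2}+z\,\frac{1-\Theta}{2}\right)V\ .
\]
The first expression shows that $aT_z-T_za$ is compact. The second shows that
$T_z$ is unitary, since $(1\pm\Theta)/2$ are complementary projections. As
$T_1=V$ and $T_{-1}=W$, (K2) gives $[V]=[W]$. Cancelling in (\ref{eq_shift}),
we conclude that $[\mM]=[\mN]$.

Finally, $\mF=C_0(X)\otimes\mO_d$ is the algebra of $\mE=X\times\bC^d$. In this
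case $\mA=C_0(X)\otimes\mO_d^0$ is a trivial bundle, and $\mN$ is the direct sum
of $d$ copies of $\mA$. Thus $\delta_0(\mF)=0$ and $\delta_1(\mF)=[\mN]=[d]$.
\end{proof}

\section{Final remarks.}
\label{final}

\begin{rem}
Only operator homotopies occur in the proof, and no choices are made in the
construction of $V_n$ and $\theta_n$. If a second countable locally compact
group acts on $X$, and compatibly by unitary bundle maps on $\mE$, then all the
operators $V_n$, $\theta_n$, $T_z$ are invariant. The same proof therefore gives
$\delta_1(\coe)=i[\mE]$ in the equivariant representable $KK$-group.
\end{rem}

\begin{rem}
Property (i) of Lemma \ref{lem_ins} implies that $\mM$ and $\mN$ are
approximately unitarily equivalent. In general, such an equivalence does not
force equality of $KK$-classes (see the introduction of \cite{Dad05}). Equation
(\ref{eq_shift}) expresses the difference of the classes as $[V]-[W]$, and
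property (ii) is what makes it vanish.
\end{rem}

\begin{rem}
Thm.\ref{main} concerns vector bundles, as does the original. For Hilbert
bundles of variable rank, which are allowed in \cite[Prop.4.2]{Vas04}, even the
continuity of the field of Cuntz algebras can fail. Take $X=[0,1]$ and the
module $C(X)\oplus C(X)\oplus C_0((0,1])$, and let $\psi,\varphi$ be the units
of the first two summands. The element $1-\psi\psi^*-\varphi\varphi^*$
evaluates to $0\in\mO_2$ at $x=0$, and to a nonzero projection of $\mO_3$ at
every $x>0$. Its norm function is thus discontinuous.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bla} B. Blackadar, {\em K-Theory for Operator Algebras}, 2nd ed.,
MSRI Publications 5, Cambridge University Press, 1998.

\bibitem{Cun} J. Cuntz, K-theory for certain {\it C*}-algebras,
Ann. of Math. 113 (1981), 181--197.

\bibitem{Dad05} M. Dadarlat, On the topology of the Kasparov groups and its
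applications, arXiv:math/0410400.

\bibitem{Dad12} M. Dadarlat, The {\it C*}-algebra of a vector bundle,
arXiv:1004.1722.

\bibitem{DE} M. Dadarlat, S. Eilers, Asymptotic unitary equivalence in
$KK$-theory, K-Theory 23 (2001), 305--322.

\bibitem{DW} M. Dadarlat, W. Winter, On the $KK$-theory of strongly
self-absorbing {\it C*}-algebras, arXiv:0704.0583.

\bibitem{DPZ} S. Doplicher, C. Pinzari, R. Zuccante, The {\it C*}-algebra of a
Hilbert bimodule, Boll. Unione Mat. Ital. (8) 1-B (1998), 263--281.

\bibitem{Kas} G. G. Kasparov, Equivariant $KK$-theory and the Novikov
conjecture, Invent. Math. 91 (1988), 147--201.

\bibitem{Pim} M. Pimsner, A class of {\it C*}-algebras generalizing both
Cuntz--Krieger algebras and crossed products by $\bZ$, in: {\em Free
Probability Theory}, Fields Inst. Commun. 12, AMS, 1997, 189--212.

\bibitem{Vas04} E. Vasselli, The {\it C*}-algebra of a vector bundle and fields
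of Cuntz algebras, arXiv:math/0404166. Statement numbers refer to the arXiv
text.

\bibitem{Vas07} E. Vasselli, Bundles of {\it C*}-algebras and the
$KK(X;-,-)$-bifunctor, arXiv:0711.3568.

\end{thebibliography}

\end{document}
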